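\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\bProj}{\mathbf{Proj}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ds}{D^b_{\sing}}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}
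\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}

\title{Divisors on stable derived categories\\
and compactified Milnor fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kobayashi, Mase and Ueda described the push-forward from the graded stable
derived category of an exceptional unimodal singularity to the derived
category of its compactified Milnor fiber. We extend their description to
all graded Gorenstein algebras with negative parameter and prove its
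converse: every functor with the same homological behavior is such a
push-forward, for a unique, possibly noncommutative, compactification.
More generally, for an algebra of dimension $n$ and parameter $a$,
noncommutative divisors of degree $e$ on the stable derived category
correspond bijectively to extensions of the algebra if
$a<e+\max\{0,n-3\}$. This bound is sharp for every $n\ge2$.
\end{abstract}

\section{Introduction}

Let $R$ be a connected graded algebra over a field $k$, not necessarily
commutative. We assume throughout that $R$ is {\em Gorenstein} of dimension
$n$ and parameter $a$. This means that on both sides it is Noetherian, has
injective dimension $n$, and satisfies $\RHom_R(k,R)=k(a)[-n]$. Write
$\gr R$ for the category of finitely generated graded right modules,
$\qgr R$ for its quotient by the finite-dimensional ones, and
$$
 \Ds(\gr R)=D^b(\gr R)/D^{\mathrm{perf}}(\gr R)
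$$
for the stable derived category with its standard dg enhancement.
When $a=-e<0$, Orlov \cite{Or} constructed a fully faithful functor
$$
 \Psi_R:D^b(\qgr R)\to\Ds(\gr R)
$$
whose image has a semiorthogonal complement generated by
$k,k(-1),\dots,k(1-e)$. The same complement is generated by the
finite-dimensional modules
$$
 I_j=\Ext^n_{R^{\op}}(R/R_{>j},R)(e-j),\qquad 0\le j<e,
$$
the first of which is $I_0=k$.

Suppose that $e=1$ and that $R=S/(w)$ for a central non-zero-divisor $w$ of
degree one. Restriction of scalars then induces push-forward functors
$$
 \Phi_\sing:\Ds(\gr R)\to\Ds(\gr S),\qquad
 \iota_*:D^b(\qgr R)\to D^b(\qgr S).
$$
Kobayashi, Mase and Ueda \cite[Theorems 1.1 and 2.2]{KMU} proved that
Orlov's equivalence $\Psi_S:\Ds(\gr S)\to D^b(\qgr S)$ satisfies
\begin{equation}\label{eq:KMU}
 \Psi_S\circ\Phi_\sing\circ\Psi_R\cong\iota_*,\qquad
 \Psi_S\circ\Phi_\sing(k)\cong\cO[n].
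\end{equation}
In their main example $R$ is one of the 14 exceptional unimodal
singularities, and the stack $\bProj S$ is a K3 orbifold compactifying the
Milnor fiber. We show that the ring $S$ need not be given in advance. Its
existence is forced by one homological property of the functor.

A {\em divisor of degree $e\ge1$} on $\Ds(\gr R)$ consists of a dg functor
$F:\Ds(\gr R)\to\cB$ to a split-closed pretriangulated dg category which is
split-generated by the image, and an isomorphism
\begin{equation}\label{eq:divisor}
 \Cone\bigl(\hom(M,N)\to\hom(FM,FN)\bigr)\cong\hom(M,N(e))[-1]
\end{equation}
in the derived category of bimodules, called the {\em framing}. This is
Seidel's notion of a noncommutative divisor \cite{Se}. If $R$ is a
commutative isolated singularity and $e=-a$, then the right-hand side is
$\hom(N,M)^\vee[-n]$, so that the divisor is anticanonical.

To describe the algebraic side, put $T=R\oplus R(1)\oplus\dots\oplus R(e-1)$
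and consider the quasi-Veronese algebra
$R^{[e]}=\bigoplus_{m\ge0}\Hom_{\gr R}(T,T(me))$, which has the same
category of graded modules as $R$. An {\em extension of degree $e$} of $R$
is a non-negatively graded algebra $S$ with a central non-zero-divisor
$w\in S_1$ and an isomorphism $S/(w)\cong R^{[e]}$. If $S$ is a connected
graded algebra with a central non-zero-divisor $w$ of degree $e$ and
$S/(w)=R$, then $S^{[e]}$ is an extension. We call such an extension
{\em ordinary} and denote it again by $S$. All extensions of degree one are
ordinary. For any extension, $\Phi_\sing$ is a divisor of degree $e$ once its
target is replaced by the split closure of the image.

\begin{theorem}\label{th:CY}
Assume $a=-e<0$, and let $F:\Ds(\gr R)\to\cB$ be any divisor of degree $e$.
\begin{enumerate}
\item There is an extension $S$ of degree $e$, unique up to isomorphism,
such that $F$ is equivalent to $\Phi_\sing$.
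\item There is a fully faithful functor $\Psi:\cB\to D^b(\qgr S)$ with
$$
 \Psi\circ F\circ\Psi_R\cong\iota_*,\qquad
 \Psi\circ F(I_j)\cong\cO(-j)[n]\quad(0\le j<e).
$$
\item Suppose that $k=\bC$ and that $R$ is a commutative isolated
singularity with $n\ge1$. If $e>1$, suppose also that each $e$-th root of
unity other than $1$ has fixed locus of codimension at least three in
$\Spec R$. Then $S$ is ordinary and commutative, and $\Psi$ is an
equivalence onto $\perf\cY$, where $\cY=\bProj S$. Up to isomorphism, the
surjection $S\to R$ is independent of the framing.
\end{enumerate}
\end{theorem}

The case $e=1$ and $F=\Phi_\sing$ is \eqref{eq:KMU}. In part 3, the map
$w:\Spec S\to\mathbb A^1$ is a deformation of negative weight in the sense of
Pinkham \cite{Pi}, and for $e=1$ the stack $\cY$ compactifies its general
fiber.

It is natural to ask whether divisors and extensions correspond for all $a$
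and $e$. They do not, and we determine the range in which they always do.

\begin{theorem}\label{th:main}
Let $e\ge1$. If
\begin{equation}\label{eq:range}
 a<e+\max\{0,n-3\},
\end{equation}
then $S\mapsto\Phi_\sing$ is a bijection from isomorphism classes of
extensions of degree $e$ of $R$ to equivalence classes of divisors of degree
$e$ on $\Ds(\gr R)$. For every $n\ge2$, this fails for some $R$ over $\bC$
and some $e$ with $a=e+\max\{0,n-3\}$.
\end{theorem}

Now let $\bX$ be a weighted projective line over $\bC$ with weights
$(p_1,\dots,p_r)$ satisfying $\sum(1-1/p_i)>2$. Its canonical ring $R$ is a
normal Gorenstein surface singularity with parameter $-1$, and
$\bProj R=\bX$. By Lenzing and de la Pe\~na \cite{LP}, the category
$\Ds(\gr R)$ has a tilting object whose endomorphism algebra is the
{\em extended canonical algebra} $\Lambda$. The exceptional unimodal
singularities are 14 of the infinitely many cases with $r=3$. For them,
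\cite[Corollary 1.2]{KMU} produces a generating spherical collection from a
K3 surface. We can go in the opposite direction.

\begin{corollary}\label{cr:K3}
Let $\cB$ be a split-closed pretriangulated dg category, split-generated by
a spherical collection whose total morphism algebra is the trivial extension
$\Lambda\oplus\Lambda^\vee[-2]$ as a graded algebra. Then
$\cB\cong\perf\cY$, where $\cY\supset\bX$ is the compactified general fiber
of a deformation of $R$ of negative weight. If $\cB$ is homologically
smooth, then $\cB\cong D^b\coh Y$ for a projective K3 surface $Y$, and
$\sum(p_i-1)\le19$.
\end{corollary}

Earlier work on $\Phi_\sing$ starts from a given ring $S$. Ueda \cite{Ue}
computed morphisms between push-forwards for hypersurfaces, which is the
cohomological form of \eqref{eq:divisor}. Brown and Dyckerhoff
\cite[Section 3.3]{BD} established the compatibility of Orlov's functors with
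push-forward along finite maps of finite projective dimension. This contains
the first formula in Theorem \ref{th:CY}(2) when $F$ is the push-forward to
an ordinary extension.

The closest results in the converse direction concern moduli of
$A_\infty$-structures. Curves were treated by Lekili and Perutz \cite{LPe},
Polishchuk \cite{Po}, and Lekili and Polishchuk \cite{LPo}. Lekili and Ueda
\cite{LU} treated isolated hypersurface singularities with $e=-a>0$ which
have a tilting object and no twisted deformations. Their result covers the
first assertion of Corollary \ref{cr:K3} for the exceptional unimodal
singularities. These papers obtain isomorphisms of moduli schemes, whereas we
classify only over a field. On the other hand, Theorem \ref{th:main} needs no
assumption on the equations of $R$, its singular locus, the characteristic,
or generators of $\Ds(\gr R)$.

Section \ref{sc:divisors} recalls the obstruction theory of divisors. In
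Section \ref{sc:push} we identify extensions with divisors on the category of
free modules. Section \ref{sc:HH} compares the Hochschild cohomology of this
category with that of $\Ds(\gr R)$ and proves Theorem \ref{th:main}.
Theorem \ref{th:CY} is proved in Section \ref{sc:CY}, and
Corollary \ref{cr:K3} in Section \ref{sc:K3}.

\section{Divisors on dg categories}\label{sc:divisors}

The deformation-theoretic approach of this section is that of Seidel
\cite[Section 2]{Se}. All categories are small and $k$-linear. Functors
between dg categories are allowed to be $A_\infty$-functors, and
$A_\infty$-categories, functors and bimodules are cohomologically unital.

Let $\cC$ be a dg category with a strict automorphism $\sigma$, and let $L$
be the bimodule $L(X,Y)=\cC(X,\sigma Y)[-1]$. A {\em divisor} on $\cC$ is a
functor $F:\cC\to\cB$ with a framing $\Cone(\cC\to F^*\cB)\cong L$. We take
$F$ to be bijective on objects. An {\em equivalence} of divisors is a
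quasi-equivalence $G:\cB\to\cB'$ with an isomorphism $GF\cong F'$ such that
the induced isomorphism of cones respects the framings. Functors and
bimodules extend uniquely to split-closed triangulated envelopes, so this
agrees with the definition in the introduction.

Write $C(\cC,N)$ for the Hochschild cochain complex with coefficients in a
bimodule $N$, and set
$$
 C^{(m)}(\cC)=C\bigl(\cC,\cC(-,\sigma^{-m}-)\bigr).
$$
For $r\ge1$, let $C_r(N)$ be the complex of $N$-valued multilinear maps on
composable strings in $\cC\oplus L$ with exactly $r$ entries from $L$. This
is the complex of $A_\infty$-bimodule maps $L[1]^{\otimes_\cC r}\to N$.
Since $L[1]$ is the graph of $\sigma$, there are quasi-isomorphisms
\begin{equation}\label{eq:Cr}
 C_m(\cC)\simeq C^{(m)}(\cC),\qquad C_{m+1}(L)\simeq C^{(m)}(\cC)[-1],
\end{equation}
compatible with restriction to $\sigma$-invariant full subcategories.

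Give $\cC$ weight $0$ and $L$ weight $1$. A {\em strict divisor} is an
$A_\infty$-structure $\mu=\sum_{m\ge0}\mu_m$ on $\cC\oplus L$ such that
$\mu_0$ is the trivial extension and $\mu_m$ lowers the weight by $m$. A
{\em strict isomorphism} is an $A_\infty$-functor which is the identity up to
terms lowering the weight. A cochain lowering the weight by $m$ has at least
$m$ inputs, so sums and compositions indexed by $m$ are finite on each
string.

\begin{lemma}\label{lm:strict}
Every divisor is equivalent to a strict one, which is unique up to strict
isomorphism.
\end{lemma}

\begin{proof}
The framing gives an $A_\infty$-bimodule structure on $V=\cC\oplus L$, with
submodule $\cC$ and quotient $L$, and a quasi-isomorphism $V\to F^*\cB$
extending $F$. These define an $A_\infty$-structure $\mu$ on $V$ and a functor
$G:V\to\cB$ on strings with at most one entry from $L$. Suppose that they
have been defined, and satisfy their equations, on strings with fewer than
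$r$ such entries, where $r\ge2$. Let $b$ and $g$ be the associated
coderivation and coalgebra map of bar constructions, and let $b'$ be the bar
differential of $\cB$. The identities
$$
 b\circ b^2=b^2\circ b,\qquad (gb-b'g)b+b'(gb-b'g)=gb^2
$$
show that the errors on strings with $r$ entries from $L$ form a cocycle in
the cone of $C_r(V)\to C_r(F^*\cB)$. Adding components to $\mu$ and $G$ on
these strings changes the errors by the differential of those components.
The cone is acyclic, so the induction continues. This proves existence.

Next let $G:\cB\to\cB'$ and $\tau:GF\cong F'$ be an equivalence of strict
divisors. We extend $(F',\tau)$ to a functor $G':\cB\to\cB'$ and an
isomorphism $G\cong G'$ by the same induction, now starting at $r=1$. The
errors lie in the cone of
$$
 C_r\bigl(\cB'(F'-,F'-)\bigr)\to C_r\bigl(\cB'(GF-,F'-)\bigr),
$$
which is acyclic because the map is composition with $\tau$. At the step
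$r=1$, the bimodule map $L\to L$ induced by $G'$ is homotopic to the identity,
since the framings are respected. Changing the solution of this step by a
coboundary makes it equal to the identity. The resulting $G'$ is a strict
isomorphism.
\end{proof}

\begin{lemma}\label{lm:restriction}
Let $\cC'\subset\cC$ be a $\sigma$-invariant full subcategory. Assume that
for each $m\ge1$ the kernel of $C^{(m)}(\cC)\to C^{(m)}(\cC')$ has no
cohomology in degrees at most $3$. Then restriction to $\cC'$ is bijective on
equivalence classes of divisors.
\end{lemma}

\begin{proof}
We may work with strict divisors. Let $K_m$ be the complex of Hochschild
cochains of the trivial extension $\cC\oplus L$ which lower the weight by $m$
and vanish on strings of objects of $\cC'$. Such a cochain has a part in
$C_{m+1}(L)$ and a part in $C_m(\cC)$, and the former parts form a
subcomplex. Hence $H^2(K_m)=H^3(K_m)=0$ by \eqref{eq:Cr}.

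Let $\mu'$ be a strict divisor on $\cC'$, and suppose that its components
below $m$ have been extended to $\cC$ so as to satisfy the corresponding
$A_\infty$-equations. Extend $\mu'_m$ by zero. The error in the $m$-th
equation is a $3$-cocycle in $K_m$, and it is removed by adding an element of
$K_m$. This proves surjectivity.

Let $\mu$ and $\nu$ have strictly isomorphic restrictions. Extend the
weight-lowering terms of the isomorphism by zero and transport $\nu$ along
the result. We may thus assume that the restrictions are equal. If
$\mu_i=\nu_i$ for $i<m$, then $\mu_m-\nu_m$ is a $2$-cocycle in $K_m$, hence
equal to $d\gamma$ with $\gamma\in K_m$. Transport along $\id\pm\gamma$
achieves $\mu_m=\nu_m$ and leaves the restriction unchanged. The composite of
these maps over all $m$ is a strict isomorphism.
\end{proof}

\section{Push-forward along extensions}\label{sc:push}

Fix $e\ge1$ and let $\sigma$ be the shift $(e)$. Consider the following dg
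categories of complexes of finitely generated graded free $R$-modules:
\begin{itemize}
\item $\cD$ consists of bounded above complexes with bounded cohomology;
\item $\cR\subset\cD$ consists of the modules $R(i)$, so that
$\cR(i,j)=R_{j-i}$;
\item $\cA$ consists of acyclic complexes;
\item $\cK$ has as objects the disjoint union of those of $\cA$ and $\cD$.
\end{itemize}
The category $\cD$ is a model for $D^b(\gr R)$. Each $M\in\cD$ has a
{\em complete resolution} $tM\to M$, that is, a map from an object of $\cA$
whose cone is homotopy equivalent to a bounded below complex. It satisfies
$\cK(X,tM)\simeq\cK(X,M)$ for $X\in\cA$, and $t$ identifies $\Ds(\gr R)$
with $\cA$ by Buchweitz \cite{Bu}.

Let $S$ be an extension. By the graded Nakayama lemma and the Rees lemma, it
is Noetherian and of finite injective dimension on both sides, so the same
description applies to $\Ds(\gr S)$. Denote the degree shift of $\gr S$ by
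$\sigma$, let $P_i$ be the projective cover of $R(i)$ in $\gr S$, and put
$\cS(i,j)=\Hom(P_i,P_j)$. Then $\sigma P_i=P_{i+e}$, and $w$ is a natural
transformation $\id\to\sigma$ with components $w_i:P_i\to P_{i+e}$. One has
$\cS(i,j)=0$ for $j<i$, and there are exact sequences
\begin{equation}\label{eq:ext}
 0\to\cS(i+e,j)\xrightarrow{\ \circ w_i\ }\cS(i,j)\to\cR(i,j)\to0,
\end{equation}
in which the functor $\cS\to\cR$ commutes with $\sigma$. Conversely, any such
data $(\cS,\sigma,w)$ come from the extension
$\bigoplus_{m\ge0}\bigoplus_{0\le i,j<e}\cS(i,j+me)$. The equality
$\sigma(w_i)=w_{i+e}$ needed for this follows from naturality and
\eqref{eq:ext}.

\begin{proposition}\label{pr:push}
An extension $S$ defines a divisor $\Phi$ on $\cK$. Its restrictions to $\cD$
and $\cA$ induce the restriction of scalars $D^b(\gr R)\to D^b(\gr S)$ and
the functor $\Phi_\sing$.
\end{proposition}

\begin{proof}
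We use the operator of Eisenbud \cite{Ei}; compare \cite[Section 3]{Ue}.
Lift a complex $(X,\delta)$ of free $R$-modules to a sequence
$(\tilde X,\tilde\delta)$ of projective $S$-modules. Then
$\tilde\delta^2=w\kappa$ for a unique $\kappa$, which commutes with
$\tilde\delta$. Define a complex by
$$
 \Phi X=\tilde X\oplus\sigma^{-1}\tilde X[1],\qquad
 D=\begin{pmatrix}\tilde\delta&w\\-\kappa&-\tilde\delta\end{pmatrix}.
$$
Let $\cB$ be the dg category whose objects are complexes with a lift, and
with $\cB(X,Y)=\Hom_S^\bullet(\Phi X,\Phi Y)$. Let $\cK'\subset\cB$ consist of
the matrices $g=(g_{pq})$ with
$$
 g_{12}\equiv0\pmod{w^2},\qquad g_{22}\equiv(-1)^{|g|}g_{11}\pmod w.
$$
Matrix multiplication shows that $\cK'$ is a dg subcategory, that
$g\mapsto g_{11}\bmod w$ is a surjective dg functor $\cK'\to\cK$, and that
$g\mapsto g_{12}\bmod w$ is a surjective map of $\cK'$-bimodules
$$
 \cB(X,Y)/\cK'(X,Y)\to\cK(\sigma^{-1}X[1],Y)\cong L(X,Y).
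$$

We claim that both kernels are acyclic. Assign to the entry $g_{pq}$ the
level $q-p$. The differential raises the level by at most one, and its part
which does so is
$$
 d_1g=w\begin{pmatrix}g_{21}&g_{22}-(-1)^{|g|}g_{11}\\
 0&-(-1)^{|g|}g_{21}\end{pmatrix}.
$$
There are only three levels, so it suffices to see that $d_1$ is exact. In
the first kernel, $g_{21}$ is arbitrary, the diagonal entries are arbitrary
multiples of $w$, and $g_{12}$ is an arbitrary multiple of $w^2$. Exactness
holds since $w$ is a non-zero-divisor. The second kernel has coordinates
$g_{22}-(-1)^{|g|}g_{11}$ and $g_{12}/w$, both modulo $w$, and $d_1$ maps the
first isomorphically onto the second. The claim follows, and
$\cK\simeq\cK'\subset\cB$ is a divisor.

The projection $\Phi X\to X$ is natural on $\cK'$ and has contractible kernel.
Thus $\Phi$ induces restriction of scalars on $\cD$ and preserves acyclicity.
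The construction applies to all complexes of finitely generated free modules
and preserves boundedness below. It therefore preserves complete
resolutions, and induces $\Phi_\sing$ on $\cA$.
\end{proof}

The next statement is a form of Koszul duality between $k[w]$ and the
exterior algebra on one generator.

\begin{proposition}\label{pr:Koszul}
The map $S\mapsto\Phi|_\cR$ is a bijection from isomorphism classes of
extensions to equivalence classes of divisors on $\cR$.
\end{proposition}

\begin{proof}
Let $\cR\to\cB$ be a divisor, with $\cB$ a dg category. Its cohomology is
\begin{equation}\label{eq:HB}
 H^0\cB(i,j)=\cR(i,j),\qquad H^1\cB(i,j)=\cR(i,j+e).
\end{equation}
The functor is the inclusion of the truncation $\tau_{\le0}\cB\simeq\cR$, and
the framing is determined by its effect on $H^1$. Hence any quasi-equivalence
respecting \eqref{eq:HB} is an equivalence of divisors.

We work in the derived category of right $\cB$-modules, whose cohomology
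groups are graded $R$-modules. The representable module $B_i$ has $H^0=R(i)$
and $H^1=R(i+e)$, and $\Hom(B_i,Y)=\Hom_R(R(i),H^0Y)$ for any $Y$.

{\em Step 1. Lifting free modules.}
Put $X_0=B_i$. Suppose that $X_{m-1}$ has $H^0=R(i)$, $H^1=R(i+me)$ and no
other cohomology. Let $X_m$ be the cone of the map $B_{i+me}[-1]\to X_{m-1}$
inducing the identity on $H^1$. Then $X_m$ has the same property with $m+1$
in place of $m$, and $X_{m-1}\to X_m$ is the identity on $H^0$ and zero on
$H^1$. The homotopy colimit $E_i$ therefore has cohomology $R(i)$,
concentrated in degree zero.

Let $Y$ be any module with cohomology $R(j)$ concentrated in degree zero. The
complex $\RHom(B_{i+me},Y)=R_{j-i-me}$ lies in degree zero and vanishes for
large $m$. Since $X_m$ is an iterated extension of $B_i,\dots,B_{i+me}$, the
complex $\RHom(E_i,Y)$ lies in degree zero too, and
$$
 H^0:\Hom(E_i,Y)\to\cR(i,j)
$$
is surjective, and bijective if $j<i+e$. In particular, $E_i$ is determined
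up to unique isomorphism by its cohomology.

{\em Step 2. The extension.}
Set $\cS(i,j)=\Hom(E_i,E_j)$, which vanishes for $j<i$. The cone of
$B_i\to E_i$ has cohomology $R(i+e)$ in degree zero. This gives a triangle
\begin{equation}\label{eq:triangle}
 B_i\to E_i\xrightarrow{w_i}E_{i+e}\to B_i[1]
\end{equation}
whose outer maps induce the identity on $H^0$, and by Step 1 this condition
determines $w_i$. Applying $\Hom(-,E_j)$ gives \eqref{eq:ext}.

An element $s\in\cS(i,j)$ and its image
$\bar s\in\cR(i,j)=\Hom(B_i,B_j)$ extend to a morphism of the triangles
\eqref{eq:triangle}. The third component $\sigma(s)$ is determined by
$\sigma(s)w_i=w_js$, so $\sigma$ is a functor and $w$ is natural. Since
$H^0(\sigma(s))=H^1(\bar s)=\bar s(e)$, the functor $\sigma$ lifts the shift
of $\cR$. It is bijective by \eqref{eq:ext} and induction on $j-i$. We have
obtained an extension $S$, which depends only on the equivalence class of the
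divisor.

{\em Step 3. Surjectivity.}
There are no morphisms of non-zero degree among the $E_i$, so the
pretriangulated category they generate is that of perfect graded
$S$-modules, with $E_i$ going to $P_i$. By \eqref{eq:triangle}, $B_i[1]$ goes
to $\Cone(w_i)=\sigma\Phi R(i)$. This identifies $\cB$ with the full
subcategory on the objects $\Phi R(i)$. The identification respects $H^0$,
because $\bar s[1]$ is the map of cokernels induced by $\sigma(s)$. The
element of $H^1\cB(i,j)$ corresponding to $\bar s\in\cR(i,j+e)$ is the
composite
$$
 B_i\to E_i\xrightarrow{s}E_{j+e}\to B_j[1],
$$
as one sees on $H^0$. It goes to the matrix whose only entry is
$g_{12}=\pm\sigma^{-1}(s)$. The sign depends only on the conventions for cones
and shifts. After replacing $w$ by $-w$ if necessary, the identification
respects \eqref{eq:HB}.

{\em Step 4. Injectivity.}
Suppose that $\cB$ comes from an extension $S'$ with projectives $P'_i$. The
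$\cB$-module $\Hom^\bullet_{S'}(\Phi(-),P'_{i-e}[1])$ has cohomology $R(i)$ in
degree zero, and so equals $E_i$. We get a functor $\cS'\to\cS$ over $\cR$,
sending $s$ to the map induced by $\sigma^{-1}(s)[1]$. The triangle
$\Phi R(i)\to P'_{i-e}[1]\to P'_i[1]\to\Phi R(i)[1]$ shows that it sends $w$
to $w$ up to a universal sign. It is bijective by \eqref{eq:ext} and
induction, and it commutes with $\sigma$ since $w$ determines $\sigma$. Thus
$S'$ is recovered from the divisor.
\end{proof}

\section{Hochschild cohomology of stable derived categories}\label{sc:HH}

Keller \cite{Ke2} compared the Hochschild cohomology of a singularity
category with singular Hochschild cohomology under a smoothness assumption.
In the graded setting, we can instead estimate the difference between $\cA$
and $\cR$ directly on the simple modules.

We use the following criterion (cf.\ \cite{Ke1,LV}). For a full subcategory
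$\cC'\subset\cC$ and a $\cC$-bimodule $N$, the restriction
$C(\cC,N)\to C(\cC',N)$ is a quasi-isomorphism if one of the maps
\begin{align}
 N(X,Y)&\to\RHom_{\cC'}\bigl(\cC(-,X),N(-,Y)\bigr),\label{eq:crit1}\\
 N(X,Y)&\to\RHom_{\cC'^{\op}}\bigl(\cC(Y,-),N(X,-)\bigr)\label{eq:crit2}
\end{align}
is a quasi-isomorphism for all $X$ and $Y$. Indeed, by adjunction
$C(\cC,-)$ takes either right-hand side to
$\RHom(\cC\Lotimes_{\cC'}\cC,N)\simeq C(\cC',N)$.

\begin{proposition}\label{pr:HH}
For any integer $m$, the restriction $C^{(m)}(\cK)\to C^{(m)}(\cR)$ is a
quasi-isomorphism. The kernel of $C^{(m)}(\cK)\to C^{(m)}(\cA)$ has no
cohomology in degrees below $n-a+me$, and it is acyclic if $a<me$.
\end{proposition}

\begin{proof}
The complexes $\cK(M,X)$ are acyclic for $M\in\cD$ and $X\in\cA$. Hence $\cK$
is glued from $\cA$ and $\cD$ along the bimodule $\cA(-,t-)$. As for any
triangular dg category \cite{Ke1}, one has a homotopy cartesian square
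$$
\begin{CD}
 C^{(m)}(\cK)@>>>C^{(m)}(\cA)\\
 @VVV @VVV\\
 C^{(m)}(\cD)@>>>C\bigl(\cD,\cA(t-,t\sigma^{-m}-)\bigr).
\end{CD}
$$
The functor $t$ is the dg quotient by the subcategory generated by $\cR$.
Therefore $\cA\Lotimes_\cD\cA\simeq\cA$, and there is a triangle of bimodules
$\cD\Lotimes_\cR\cD\to\cD\to t^*\cA$ \cite{Dr}. By the first fact the right
vertical arrow is a quasi-isomorphism, and hence so is the left one. The
restriction $C^{(m)}(\cD)\to C^{(m)}(\cR)$ is a quasi-isomorphism by
\eqref{eq:crit1}, since $\cD$ embeds fully faithfully in the derived category
of $\cR$. This proves the first assertion.

By the second fact, the kernel in the statement is quasi-isomorphic to
$C(\cD,Q)$, where
$$
 Q(X,Y)=\bigl(Y\Lotimes_R\RHom_R(X,R)\bigr)_{-me}.
$$
Let $\cN\subset\cD$ consist of resolutions of the modules $k(i)$. We check
\eqref{eq:crit2} for $Q$ and $\cN$. Both sides are exact in $Y$, so we may
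take $Y$ to be a module. The map is a quasi-isomorphism for $Y=k(i)$ by the
Yoneda lemma, and hence for the finite-dimensional modules $Y/Y_{\ge l}$.
Each side for $Y$ is the homotopy limit of the same side for the
$Y/Y_{\ge l}$. For the left-hand side, this holds because $\RHom_R(X,R)$
belongs to $D^b(\gr R^{\op})$, so that $Q(X,Y_{\ge l})\simeq0$ for large $l$.
For the right-hand side, it holds because $\cD(Y_{\ge l},k(i))\simeq0$ for
$l>-i$, so that $\cD(Y,-)|_\cN$ is the homotopy colimit of the
$\cD(Y/Y_{\ge l},-)|_\cN$. We conclude that $C(\cD,Q)\simeq C(\cN,Q)$.

The $u$-th term of the minimal resolution of $k$ is generated in degrees at
least $u$. Thus each $k(i)$ is exceptional, and $\Ext^u(k(i),k(j))\ne0$
implies $0\le u\le i-j$. The Gorenstein condition gives
$$
 H^{n-v}Q(k(i),k(j))=\Tor^R_v(k,k)_{a-me-(i-j)},
$$
which can be non-zero only if $0\le v\le a-me-(i-j)$. Pass to strictly unital
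minimal models of $\cN$ and $Q$. The normalized Hochschild complex is a
product, over chains $i_0>\dots>i_r$ with $r\ge0$, of spaces of maps
$$
 \bigotimes_{p=1}^r\Ext^{u_p}(k(i_{p-1}),k(i_p))\to
 H^{n-v}Q(k(i_0),k(i_r)).
$$
If such a space is non-zero, then $0\le v+\sum u_p\le a-me$. So there is no
such space when $a<me$. In any case its degree $r+n-v-\sum u_p$ is at least
$n-a+me$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Under \eqref{eq:range}, either $a<me$ for all $m\ge1$, or $n-a+me\ge4$ for all
$m\ge1$. By Proposition \ref{pr:HH} and Lemma \ref{lm:restriction}, both
restriction maps
$$
 \{\text{divisors on }\cR\}\longleftarrow
 \{\text{divisors on }\cK\}\longrightarrow
 \{\text{divisors on }\cA\}
$$
are bijective on equivalence classes. The first assertion now follows from
Propositions \ref{pr:push} and \ref{pr:Koszul}. The second is shown by the two
examples below, in which all variables other than $w$ have degree one.
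\end{proof}

\begin{example}
Take $R=\bC[x,y]$ and $e=2$, so that $n=a=2$. The stable derived category is
zero and has only one divisor. The algebras
$\bC\langle x,y\rangle[w]/(xy-yx-cw)$ are extensions. An isomorphism between
two of them fixes $w$ and the spaces $\cS(i,i+1)=R_1$, and hence preserves
$c$. So injectivity fails.
\end{example}

\begin{example}
For $n\ge3$, take $e=2$ and
$$
 R=\bC\langle x_0,\dots,x_n\rangle\big/
 \bigl(x_ix_j+x_jx_i\ (i\ne j),\ x_0^2+\dots+x_n^2\bigr).
$$
This algebra has dimension $n$ and parameter $a=n-1=e+n-3$. Its Koszul dual
$\bC[y_0,\dots,y_n]/(y_i^2-y_j^2)$ is the coordinate ring of the $2^n$ reduced
points $[\epsilon]\in\mathbb P^n$ with $\epsilon\in\{\pm1\}^{n+1}$. By the
Koszul duality of Smith and Van den Bergh \cite{SV}, the category $\cA$ is a
product of $2^n$ copies of $\perf\bC$. These are generated by the complexes
$X_\epsilon$ with $X_\epsilon^p=R(p)$ and differential $\sum\epsilon_ix_i$.
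Since $\sigma X_\epsilon=X_\epsilon[2]$, the bimodule $L$ is $\bC[1]$ on each
factor, and the zero functor is a divisor on that factor. Taking the zero
functor on one factor and the trivial extension on the others, we get a
divisor which kills exactly one factor.

Let $S$ be any extension. The elements of $R_1$ lift uniquely to
$\cS(p,p+1)$. The operator $\kappa$ of $X_\epsilon$ is a scalar on each term,
and this scalar $q(\epsilon)$ is independent of the term since $\kappa$
commutes with $\tilde\delta$. Applying a linear retraction
$\cS(0,2)\to\bC w_0$ to $\tilde\delta^2=q(\epsilon)w$ shows that $q$ is the
restriction of a quadratic form. If $q(\epsilon)\ne0$, the matrix with the
single entry $g_{12}=-q(\epsilon)^{-1}$ contracts $\Phi X_\epsilon$. If
$q(\epsilon)=0$, then $\Phi X_\epsilon$ is a non-zero minimal complex and is
not contractible. Every quadratic form satisfies
$\sum_\epsilon\epsilon_0\epsilon_1\epsilon_2\epsilon_3\,q(\epsilon)=0$, so $q$
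cannot be supported on a single pair $\pm\epsilon$. Hence no push-forward
kills exactly one factor, and surjectivity fails.
\end{example}

\section{Calabi--Yau extensions}\label{sc:CY}

In this section $a=-e<0$. Part 1 of Theorem \ref{th:CY} is a special case of
Theorem \ref{th:main}. Since $D^b(\qgr S)$ is split-closed, part 2 follows
from the next proposition, where $\cO(i)$ is the image of $P_i$ in $\qgr S$.
As $S$ need not be connected, we recall Orlov's argument \cite{Or} in the
course of the proof.

\begin{proposition}\label{pr:Orlov}
For any extension $S$ of degree $e$, there is an equivalence
$\Psi_S:\Ds(\gr S)\to D^b(\qgr S)$ such that
$\Psi_S\circ\Phi_\sing\circ\Psi_R\cong\iota_*$ and
$\Psi_S\circ\Phi_\sing(I_j)\cong\cO(-j)[n]$ for $0\le j<e$.
\end{proposition}

\begin{proof}
We call $\RHom(P_{-l},M)$ the part of degree $l$ of $M\in D^b(\gr S)$. Let
$M^*$ be the dual complex of left $S$-modules, whose part of degree $l$ is
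$\RHom(M,P_l)$. For a complex $M$ of $R$-modules, the Rees lemma gives
\begin{equation}\label{eq:Rees}
 M^*=\RHom_R(M,R)(e)[-1].
\end{equation}
In particular $k(i)^*=k(-i)[-n-1]$, and likewise for left modules.

Let $\cT$ consist of those $M$ which lie in degrees $\ge0$ and for which $M^*$
lies in degrees $\ge1$. Let $\cP_{\ge0}$ and $\cN_{\ge0}$ be generated by the
$P_{-l}$ and the $k(-l)$ with $l\ge0$, and define $\cP_{<0}$ and $\cN_{<0}$
similarly. Truncate first a minimal projective resolution, and then that of
the dual, by the degrees of the generators. This gives the first of the
semiorthogonal decompositions
$$
 D^b(\gr S)=\langle\cP_{\ge0},\cT,\cP_{<0}\rangle
 =\langle\cN_{<0},\cT,\cN_{\ge0}\rangle.
$$
Truncating a complex and then its dual by degree gives the second, in view of
the formula for $k(i)^*$. Thus $\cT$ projects equivalently to both
$\Ds(\gr S)$ and $D^b(\qgr S)$, and this defines $\Psi_S$.

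The functor $\Psi_R$ represents an object of $D^b(\qgr R)$ by the complex $M$
in degrees $\ge0$ which is right orthogonal to $k(i)$ for all $i\le0$. By
duality, the latter condition says that $\RHom_R(M,R)$ lies in degrees
$\ge e+1$. By \eqref{eq:Rees}, $M$ belongs to $\cT$ as a complex of
$S$-modules. This proves the first formula.

For $0\le j<e$, the sequences \eqref{eq:ext} and the formula \eqref{eq:Rees}
give
$$
 P_{-j}^*/(P_{-j}^*)_{\ge1}=(R/R_{>j})(j)=I_j^*[n+1].
$$
Dualizing yields a triangle $P_{-j}\to N\to I_j[-n]$ with
$N^*=(P_{-j}^*)_{\ge1}$. Both outer terms lie in degrees $\ge0$, so
$N\in\cT$. The images of $N$ in the two quotients are $I_j[-n]$ and
$\cO(-j)$, which proves the second formula.
\end{proof}

For the rest of this section, $R$ satisfies the assumptions of
Theorem \ref{th:CY}(3).

\begin{lemma}\label{lm:ordinary}
Every extension of degree $e$ is isomorphic to an ordinary one. Every
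isomorphism between ordinary extensions comes from an isomorphism of
connected graded algebras.
\end{lemma}

\begin{proof}
For $\zeta^e=1$, let $R_\zeta$ be the bimodule $R$ with the right action of $x$
multiplied by $\zeta^{\deg x}$. Since $R$ is Cohen--Macaulay, the depth of
$R_\zeta$ along the diagonal is the codimension of the fixed locus of $\zeta$.
Hence $\Ext^p_{R\otimes R}(R,R_\zeta)=0$ for $p\le2$ and $\zeta\ne1$.

Choose $\sigma$-invariant linear sections of $\cS\to\cR$. The composite of
$x,y\in R$ then takes the form $yx+\sum_{m\ge1}w^mc_m(y,x;i)$, where
$i\in\bZ/e$ is the source of $x$. Expand
$c_m(y,x;i)=\sum_\zeta\zeta^ic_{m,\zeta}(y,x)$. If $c_1,\dots,c_{m-1}$ are
independent of $i$, associativity says that $c_{m,\zeta}$ is a Hochschild
$2$-cocycle with values in $R_\zeta$ for each $\zeta\ne1$. It is the
coboundary of some $\gamma$, and is removed by adding $\pm w^m\zeta^i\gamma$
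to the sections. The process is finite in each degree. It ends with a product
on $R[w]$ which is independent of $i$, that is, with an ordinary extension.

Expand an isomorphism of ordinary extensions in the same way. For the least
$m$ at which it depends on $i$, its components with $\zeta\ne1$ are
$1$-cocycles of degree $-me$. They are coboundaries of elements of
$R_{-me}=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:commutative}
Every ordinary extension $S$ is commutative.
\end{lemma}

\begin{proof}
Otherwise there is a largest $m\ge1$ with $[S,S]\subset w^mS$. Then
$w^{-m}[x,y]$ induces a non-zero alternating biderivation of $R$ of degree
$-me$. Since $R$ is reduced, this is a non-zero bivector field on the smooth
variety $U=\Spec R\setminus\{0\}$. In particular $n\ge2$, and $R$ is a normal
domain. Contraction with the generator of $\omega_R=R(e)$ gives a non-zero
$(n-2)$-form $\eta$ on $U$ of weight $-(m+1)e$.

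By van Straten and Steenbrink \cite{SS}, a $p$-form on the punctured
neighborhood of an isolated singularity of dimension $n$ extends to a
resolution if $p\le n-2$. The action map $\mathbb A^1\times U\to\Spec R$ lifts
to the resolution outside a subset of codimension two, by properness. So the
pull-back of $\eta$ is regular at a general point of $\{0\}\times U$. But its
restriction to $\{z\}\times U$ is $z^{-(m+1)e}\eta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:CY}(3)]
By the two lemmas, $S$ is ordinary and commutative, so $\qgr S=\coh\cY$. By
part 2, the image of $\Psi$ is split-generated by $\cO,\dots,\cO(1-e)$ and
$\iota_*D^b\coh\cY_\infty$, where $\cY_\infty=\bProj R$. These objects are
perfect because $\cY_\infty$ is a smooth Cartier divisor. The sequences
$0\to\cO(i-e)\to\cO(i)\to\cO_{\cY_\infty}(i)\to0$ show that the image contains
every $\cO(i)$. These line bundles split-generate $\perf\cY$, since $\cY$ is
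the quotient of a quasi-affine scheme by $\mathbb G_{\mathrm m}$.

Two framings of $F$ differ by an automorphism of $L$, that is, by a unit of
$H^0C^{(0)}(\cA)$. By Proposition \ref{pr:HH} with $m=0$, this ring is the
center of $\cR$. The greatest common divisor $g$ of the degrees occurring in
$R$ divides $a=-e$, and $g$-th roots of unity act trivially. Hence $g=1$, the
category $\cR$ is connected, and its center is $\bC$. Replacing $w$ by $cw$
conjugates the matrices in Proposition \ref{pr:push} by
$\operatorname{diag}(1,c)$, and so multiplies the framing by $c$. By part 1
and Lemma \ref{lm:ordinary}, a change of framing only rescales $w$.
\end{proof}

\section{Spherical collections and K3 surfaces}\label{sc:K3}

We need Auslander--Reiten duality at the level of dg bimodules.

\begin{lemma}\label{lm:Serre}
Let $R$ be a commutative isolated singularity with parameter $-e$. Then the
bimodules $\hom(M,N(e))[-1]$ and $\hom(N,M)^\vee[-n]$ over $\Ds(\gr R)$ are
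quasi-isomorphic.
\end{lemma}

\begin{proof}
Put $M^\dagger=\RHom_R(M,R)$. The complex $\hom(M,N)$ is the part of degree
zero of
$$
 H(M,N)=\Cone\bigl(N\Lotimes_RM^\dagger\to(M\Lotimes_RN^\dagger)^\dagger\bigr),
$$
where the map comes from the evaluation pairing between the two tensor
products. This pairing is symmetric in $M$ and $N$, and $\dagger$ is a duality
on complexes with finitely generated cohomology modules. Hence
$H(N,M)^\dagger\simeq H(M,N)[-1]$. The cohomology modules of $H(N,M)$ have
finite length since the singularity is isolated, so local duality gives
$H(N,M)^\vee\simeq H(N,M)^\dagger(e)[n]$. All these maps are natural on the
chain level once an injective resolution of $R$ is fixed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:K3}]
Let $\cE$ be the endomorphism dg algebra of the direct sum of the collection.
The map $\Lambda\simeq\tau_{\le0}\cE\to\cE$ has cone $\Lambda^\vee[-2]$ as a
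bimodule, because the cone has cohomology in a single degree. By
Lemma \ref{lm:Serre}, the induced functor
$$
 \Ds(\gr R)\cong\perf\Lambda\to\perf\cE\cong\cB
$$
is a divisor of degree one. Theorem \ref{th:CY} gives $\cB\cong\perf\cY$ with
$\cY_\infty=\bX$.

If $\cE$ is homologically smooth, every $\cE$-module with finite-dimensional
cohomology is perfect. Then every coherent sheaf on $\cY$ is perfect, and
$\cY$ is smooth. Since $S$ is Gorenstein of dimension three and parameter
zero, the stack $\cY$ is connected, its canonical bundle is trivial, and
$H^1(\cO_\cY)=0$. Its stabilizers are cyclic and are trivial where $w\ne0$, so
they act on the tangent spaces as subgroups of $\mathrm{SL}_2(\bC)$. The
coarse moduli space thus has singularities of types
$A_{p_1-1},\dots,A_{p_r-1}$, and its minimal resolution $Y$ is a projective K3
surface. The derived McKay correspondence \cite{KV,BKR} gives
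$D^b\coh\cY\cong D^b\coh Y$. Finally, the exceptional curves and the
pull-back of an ample class are linearly independent in the N\'eron--Severi
group of $Y$, whose rank is at most $20$. Hence $\sum(p_i-1)\le19$.
\end{proof}

\end{document}
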